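\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\iRe}{Re}
\DeclareMathOperator{\dom}{dom}
\newcommand{\tth}{\tilde\theta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Nonlinear instability for SQG with weak or no dissipation]{Nonlinear instability for the surface quasi-geostrophic equation with weak or no dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced surface quasi-geostrophic equation on the torus, with dissipation given by a nonnegative Fourier multiplier. The whole supercritical range and the inviscid equation are included. We prove that a linearly unstable steady state of scaling-critical regularity is nonlinearly unstable in $L^2$, and in every weaker Sobolev norm. Every Leray solution starting from a perturbation of size $\eps$ in a generic direction reaches a fixed distance from the steady state at time $(\lambda^{-1}+o(1))\log(1/\eps)$, where $\lambda$ is the linear growth rate. We assume no extra regularity of the force, and no relation between $\lambda$ and the Lyapunov exponent of the steady flow. We also prove a converse, and construct ancient solutions parametrized by the unstable subspace. The main tool is a frequency cutoff whose commutator with the linearized operator is small in operator norm.
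\end{abstract}

\maketitle

\section{Introduction and main results}

The surface quasi-geostrophic (SQG) equation governs the boundary temperature of a rotating stratified fluid, and serves as a two-dimensional testing ground for questions about the three-dimensional Euler and Navier--Stokes systems. One such question is whether an unstable eigenvalue of the linearization at a steady state makes that state unstable for the full equation.

Friedlander, Strauss, and Vishik \cite{FSV} gave an abstract criterion which yields instability in high Sobolev norms. For SQG with critical dissipation, Friedlander, Pavlovi\'c, and Vicol \cite{FPV} obtained instability in the energy norm $L^2$, using global regularity. The closest work to ours is that of Bulut and Dong \cite{BD}, who consider forces in $H^3$. For the supercritical dissipation $(-\Delta)^{\gamma/2}$, $0<\gamma<1$, they prove instability in the critical norm $H^{2-\gamma}$. They reach the $L^2$ norm when the dissipation is weaker than critical by a factor $\log^a$ with $a<1/2$, by first proving global regularity in that case.

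Without dissipation there is a further obstacle. If the steady flow has a positive Lyapunov exponent, unstable eigenfunctions need not be smooth, and derivatives of a perturbation may grow faster than the unstable mode. For the two-dimensional Euler equation, the results of \cite{BGS,VF} assume that the eigenvalue dominates this exponent. Lin \cite{Lin} removed the assumption, while constructions of unstable manifolds \cite{LZ,LWZ} still require a gap of this kind. In the Euler equation the velocity is one derivative smoother than the transported scalar, and there is no such gain for SQG. For inviscid SQG, Friedlander and Shvydkoy \cite{FS} found linearly unstable shear flows. Castro, Faraco, Mengual, and Solera \cite{CFMS} constructed particular vortices in the plane which are nonlinearly unstable, together with solutions converging to them as $t\to-\infty$.

Here we prove that linear instability implies nonlinear instability in $L^2$ for every strength of dissipation, including none. The theorem applies to all weak solutions that satisfy the energy inequality, so the instability it describes cannot be attributed to a loss of smoothness.

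We turn to the precise statements. All functions on $\bT^2=(\mathbb R/2\pi\mathbb Z)^2$ have mean zero. Write $\Lambda=(-\Delta)^{1/2}$, $R_i=\partial_i\Lambda^{-1}$, and $R^\perp=(R_2,-R_1)$. Let $\cD$ be the Fourier multiplier with an even symbol $m:\mathbb Z^2\setminus\{0\}\to[0,\infty)$. We study
\begin{equation}\label{sqg}
\partial_t\theta+R^\perp\theta\cdot\nabla\theta+\cD\theta=f
\end{equation}
near a solution of the stationary equation
\begin{equation}\label{steady}
R^\perp\Theta_0\cdot\nabla\Theta_0+\cD\Theta_0=f.
\end{equation}
Our standing hypothesis is that, for some $\gamma\in[0,1]$,
\begin{equation}\label{hyp}
|k|^\gamma\lesssim 1+m(k)\lesssim|k|^2\qquad\text{and}\qquad\Theta_0\in H^{2-\gamma}(\bT^2).
\end{equation}
This covers $\cD=\Lambda^\gamma$ with $\Theta_0$ in the critical space $H^{2-\gamma}$, and $\cD=0$ with $\Theta_0\in H^2$. It also covers $m(k)=|k|\log^{-a}(e+|k|)$ for every $a>0$, with $\Theta_0\in H^\tau$ for any $\tau>1$.

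Let $\|\cdot\|$ be the $L^2$ norm. The energy space $V$ is defined by $\|v\|_V^2=\|v\|^2+\|\cD^{1/2}v\|^2$, so that $H^1\subset V\subset H^{\gamma/2}$, and $V'$ is its dual with respect to the $L^2$ pairing. By the H\"older and Sobolev inequalities, \eqref{steady} and \eqref{hyp} imply $f\in V'$. Nothing more is assumed about $f$.

The perturbation $\tth=\theta-\Theta_0$ solves
\begin{equation}\label{pert}
\partial_t\tth=L\tth+N(\tth),
\end{equation}
where
\[
Lv=-\divop(vR^\perp\Theta_0+\Theta_0R^\perp v)-\cD v,\qquad N(v)=-\divop(vR^\perp v).
\]
Both expressions define distributions for $v\in L^2$. We call $\mu$ an \emph{eigenvalue} if $L\varphi=\mu\varphi$ for some complex-valued $\varphi\in V\setminus\{0\}$, and we call $\Theta_0$ \emph{linearly unstable} if there is an eigenvalue with $\iRe\mu>0$. The following notion of stability is the one used in \cite{FPV,BD}.

\begin{definition}[Lyapunov stability]\label{def-stab}
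Given Banach spaces $X\subset Z$, the state $\Theta_0$ is \emph{$(X,Z)$-nonlinearly stable} if to each $\eps_0>0$ there corresponds $\eps_1>0$ such that every datum $\tth_0\in X$ with $\|\tth_0\|_Z<\eps_1$ gives rise to a solution $\tth\in C([0,\infty);X)$ of \eqref{pert} with $\sup_t\|\tth(t)\|_Z<\eps_0$. Otherwise it is \emph{$(X,Z)$-nonlinearly unstable}.
\end{definition}

Under this definition, blow-up alone would count as instability. We therefore work with a class of solutions that always exist globally (Proposition \ref{prop-exist}).

\begin{definition}[Leray solutions]\label{def-leray}
A \emph{Leray solution} is a distributional solution $\theta\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);V)$ of \eqref{sqg} such that, for all $t\ge0$,
\begin{equation}\label{energy}
\|\theta(t)\|^2+2\int_0^t\|\cD^{1/2}\theta\|^2\,ds\le\|\theta(0)\|^2+2\int_0^t\langle f,\theta\rangle\,ds.
\end{equation}
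\end{definition}

Set $m_\infty=\liminf_{|k|\to\infty}m(k)\in[0,\infty]$. Lemma \ref{lem-spec} shows that each half-plane $\iRe z\ge\sigma$ with $\sigma>-m_\infty$ contains finitely many eigenvalues, all of finite multiplicity. We call $\sigma$ \emph{admissible} if $\sigma\ge0$, $\sigma>-m_\infty$, and no eigenvalue has real part $\sigma$. In that case $P_\sigma$ denotes the spectral projection associated with the eigenvalues in $\iRe z>\sigma$. Finally, $\Pi_K$ is the projection onto the frequencies $|k|\le K$. Our main result is the following.

\begin{theorem}\label{thm-main}
Assume \eqref{hyp}, and let $\Theta_0$ be linearly unstable. Let $\lambda>0$ be the largest real part of an eigenvalue, and let $P$ be the spectral projection associated with the eigenvalues of real part $\lambda$. Then there exist $c_0>0$ and $K\ge1$, depending only on $m$ and $\Theta_0$, with the following property.

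Let $\phi\in L^2$ satisfy $P\phi\ne0$, and for each $\eps>0$ let $\theta^\eps$ be any Leray solution with $\theta^\eps(0)=\Theta_0+\eps\phi$. Then for all small $\eps$ there are times $T_\eps$ such that
\[
\|\Pi_K(\theta^\eps(T_\eps)-\Theta_0)\|\ge c_0\qquad\text{and}\qquad\lim_{\eps\to0}\frac{T_\eps}{\log(1/\eps)}=\frac1\lambda.
\]
\end{theorem}

The condition $P\phi\neq0$ excludes only a proper closed subspace. In particular, it holds for $\phi=\cos(k\cdot x)$ or $\phi=\sin(k\cdot x)$ with a suitable $k$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm-main}, $\Theta_0$ is $(H^s,H^r)$-nonlinearly unstable for all $s\ge1$ and all real $r\le s$. In particular, it is $(H^{2-\gamma},L^2)$-nonlinearly unstable.
\end{corollary}

This strengthens both instability theorems of \cite{BD}. The norm $H^{2-\gamma}$ is replaced by $L^2$ or any weaker Sobolev norm, the restrictions $f\in H^3$ and $a<1/2$ are removed, and the inviscid equation is included. We know of no earlier general theorem giving $L^2$ instability for $\cD=\Lambda^\gamma$ with $\gamma<1$, or for $\cD=0$.

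The steady states considered in \cite{BD} belong to $H^{s+1}$ for some $s>2$. At that regularity, any dissipation whose symbol tends to infinity keeps the solution classical until it has escaped.

\begin{theorem}\label{thm-smooth}
In Theorem \ref{thm-main}, suppose also that $m_\infty=\infty$ and $\Theta_0\in H^{s+1}$ for some $s>2$. Then $c_0$, $K$, and $T_\eps$ can be chosen, now depending also on $s$, so that for $\phi\in H^s$ and small $\eps$ the solution $\theta^\eps$ coincides on $[0,T_\eps]$ with the classical solution in $C([0,T_\eps];H^s)$.
\end{theorem}

Our next result is a converse.

\begin{theorem}\label{thm-conv}
Assume \eqref{hyp}, and let $\sigma$ be admissible with $P_\sigma=0$. Then there exist $C,\rho>0$ such that every Leray solution satisfies
\[
\|\theta(t)-\Theta_0\|\le Ce^{\sigma t}\|\theta(0)-\Theta_0\|
\]
as long as the right-hand side is smaller than $\rho$.
\end{theorem}

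Thus the constant $1/\lambda$ in Theorem \ref{thm-main} is optimal, and perturbations of size $\eps$ can escape in time $O(\log(1/\eps))$ \emph{if and only if} $\Theta_0$ is linearly unstable. If $m_\infty>0$ and there is no eigenvalue with $\iRe\mu\ge0$, we may take $\sigma=0$ and obtain $L^2$ stability in the class of Leray solutions.

Finally, we obtain the existence part of an unstable manifold theorem, again with no gap condition.

\begin{theorem}\label{thm-anc}
Assume \eqref{hyp}, and let $\sigma>0$ be admissible with $P_\sigma\ne0$. There exist $r_0,C>0$ such that, for each real $y$ in the range of $P_\sigma$ with $\|y\|<r_0$, equation \eqref{pert} has a solution $\tth\in C_w((-\infty,0];L^2)\cap L^2((-\infty,0];V)$ with
\[
P_\sigma\tth(0)=y,\qquad\|\tth(t)\|\le Ce^{\sigma t}\|y\|\quad(t\le0).
\]
This solution satisfies the energy inequality \eqref{rel} with initial time $-\infty$ and initial energy zero.
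\end{theorem}

Two questions are left open. For $\cD=0$ we do not show that a smooth solution stays smooth up to time $T_\eps$; we show that every Leray solution escapes, whether or not it stays smooth. We also make no claim of uniqueness in Theorem \ref{thm-anc}.

The proofs never estimate a norm stronger than the energy norm, except in Theorem \ref{thm-smooth}. They rest on two facts. First, the energy production is a compact quadratic form, so finitely many Fourier modes control the growth of the energy. This comes from the commutator structure found by Resnick \cite{Res}, and the corresponding splitting of $L$ into skew-adjoint and compact parts appears in \cite{CFMS}. Second, a cutoff which is linear in $\log|k|$ commutes with $L$ up to an error that is small in operator norm. The low modes of a weak solution therefore solve the linearized equation with a small relative error. Controlling a strong norm by a weak one is an idea of Guo and Strauss \cite{GS}. Our use of commutators to justify energy identities follows DiPerna and Lions \cite{DL}, and the passage from resolvent bounds to weighted estimates by Plancherel's theorem goes back to \cite{AN,Pr}.

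Throughout, the measure on $\bT^2$ is normalized, $\|v\|_{H^s}^2=\sum_{k\neq0}|k|^{2s}|\hat v(k)|^2$, and $\langle\cdot,\cdot\rangle$ is the Hermitian $L^2$ pairing. Solutions are real, and function spaces are complexified in spectral arguments. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $m$, $\Theta_0$, and $\sigma$. Section \ref{sec-prelim} contains the commutator estimates and the basic theory of Leray solutions. Section \ref{sec-apriori} establishes the main a priori bound and Theorem \ref{thm-conv}. Theorems \ref{thm-main}, \ref{thm-smooth}, and \ref{thm-anc} are proved in Sections \ref{sec-main}, \ref{sec-smooth}, and \ref{sec-anc}.

\section{Commutator estimates and Leray solutions}\label{sec-prelim}

All frequencies below are nonzero, and $p\wedge j=p_1j_2-p_2j_1$. For $0<s<1$ and nonnegative sequences $a,b,c$, we have
\begin{equation}\label{prod}
\sum_{p+j+r=0}a_j\,|p|^{-s}b_p\,|r|^{s-1}c_r\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}.
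\end{equation}
This follows from Parseval's identity, H\"older's inequality, and the embeddings $H^s\subset L^{2/(1-s)}$ and $H^{1-s}\subset L^{2/s}$.

\subsection*{The energy production}

For smooth $g$, define the symmetric bilinear form
\[
q_g(v,h)=-\int(hR^\perp v+vR^\perp h)\cdot\nabla g\,dx.
\]
For real $v$ and $g$ we have $\langle N(v),g\rangle=-\frac12q_g(v,v)$.

\begin{lemma}\label{lem-q}
For every $\gamma\in[0,1]$,
\begin{align}
|q_g(v,h)|&\lesssim\|g\|_{H^{2-\gamma}}\|v\|_{H^{\gamma/2}}\|h\|_{H^{\gamma/2}},\label{q1}\\
|q_g(v,h)|&\le\Big(\sum_j|j|^2|\hat g(j)|\Big)\|v\|_{H^{-1/2}}\|h\|_{H^{-1/2}}.\label{q2}
\end{align}
In particular, under \eqref{hyp} the form $q_{\Theta_0}$ is defined by continuity on $V\times V$. For each $\eta>0$ and all sufficiently large $M$, it satisfies
\begin{equation}\label{q3}
|q_{\Theta_0}(v,h)-q_{\Theta_0}(\Pi_Mv,\Pi_Mh)|\le\eta\|v\|_V\|h\|_V.
\end{equation}
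\end{lemma}

\begin{proof}
In Fourier variables,
\[
q_g(v,h)=\sum_{p+j+r=0}(p\wedge j)\Big(\frac1{|r|}-\frac1{|p|}\Big)\hat v(p)\hat g(j)\hat h(r).
\]
Since $|p\wedge j|=|r\wedge j|\le|j|\min(|p|,|r|)$ and $\big||p|-|r|\big|\le|j|$, the multiplier is bounded by $|j|^2/\max(|p|,|r|)$. This gives \eqref{q2}. As $|j|\le2\max(|p|,|r|)$ and $\gamma\le1$, the multiplier is also bounded by $2|j|^{2-\gamma}(|p||r|)^{(\gamma-1)/2}$. Hence \eqref{q1} follows from \eqref{prod} with $s=1/2$.

For \eqref{q3}, split $\Theta_0$ into a trigonometric polynomial and a remainder which is small in $H^{2-\gamma}$. Apply \eqref{q1} to the remainder. Apply \eqref{q2} to the polynomial, using $\|(I-\Pi_M)v\|_{H^{-1/2}}\le M^{-1/2}\|v\|$.
\end{proof}

Put $Q(v)=q_{\Theta_0}(v,\bar v)$, which is real. If $v$ is a trigonometric polynomial, then $Lv\in L^2$, and since $R^\perp\Theta_0$ is divergence free,
\begin{equation}\label{ReL}
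2\iRe\langle Lv,v\rangle=Q(v)-2\|\cD^{1/2}v\|^2.
\end{equation}

\begin{lemma}\label{lem-coer}
For each $\sigma>-m_\infty$ there exist $M,a,c>0$ such that, for all $v\in V$,
\[
\sigma\|v\|^2+\|\cD^{1/2}v\|^2-\tfrac12Q(v)+a\|\Pi_Mv\|^2\ge c\|v\|_V^2.
\]
\end{lemma}

\begin{proof}
There is $c>0$ such that $\sigma+m(k)\ge2c(1+m(k))$ for all but finitely many $k$. Choose $M$ so large that the exceptional $k$ satisfy $|k|\le M$ and that \eqref{q3} holds with $\eta=2c$. The remaining terms are quadratic forms in $\Pi_Mv$, and are absorbed by taking $a$ large.
\end{proof}

\subsection*{A logarithmic cutoff}

For $J\ge3$, let $S_J$ be the Fourier multiplier with symbol
\[
\chi(k)=\begin{cases}1,&|k|\le J,\\ 2-\log|k|/\log J,&J\le|k|\le J^2,\\ 0,&|k|\ge J^2.\end{cases}
\]
Then $S_J\to I$ strongly on $L^2$, $V$, and $V'$ as $J\to\infty$.

\begin{lemma}\label{lem-comm}
For all $v\in V$, the commutator $[L,S_J]=LS_J-S_JL$ satisfies
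\[
\|[L,S_J]v\|_{V'}\lesssim(\log J)^{-1/2}\|v\|_V.
\]
\end{lemma}

\begin{proof}
Writing $j=k-l$, we have
\[
\widehat{Lv}(k)=-m(k)\hat v(k)+\sum_l(j\wedge l)\Big(\frac1{|l|}-\frac1{|j|}\Big)\hat\Theta_0(j)\hat v(l).
\]
The multiplier in the sum is bounded by $\big||j|-|l|\big|\le|k|$. Therefore, for any trigonometric polynomial $h$,
\[
|\langle[L,S_J]v,h\rangle|\le\sum_{k,l}W(k,l)\,|\hat\Theta_0(j)|\,|\hat v(l)|\,|\hat h(k)|,
\]
where
\[
W(k,l)=|k|\,|\chi(k)-\chi(l)|\le\frac{|k|}{\log J}\,\Big|\log\frac{|k|}{|l|}\Big|.
\]
We distinguish two cases.

Suppose first that $|j|\le|l|/2$. Then $|k|\sim|l|$ and $|j|\le\min(|k|,|l|)$. Thus $W=0$ unless $|j|\le J^2$, and
\[
W\lesssim\frac{|j|}{\log J}\le\frac{|j|^{1-\gamma}|k|^{\gamma/2}|l|^{\gamma/2}}{\log J}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{|j|\le J^2}|j|^{1-\gamma}|\hat\Theta_0(j)|\le\|\Theta_0\|_{H^{2-\gamma}}\Big(\sum_{|j|\le J^2}|j|^{-2}\Big)^{1/2}\lesssim(\log J)^{1/2}.
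\]
These terms therefore contribute at most $C(\log J)^{-1/2}\|v\|_{H^{\gamma/2}}\|h\|_{H^{\gamma/2}}$.

Suppose next that $|j|>|l|/2$, so that $|k|,|l|\le3|j|$. Using $|\log x|\lesssim x^{1/4}+x^{-1/4}$ and $\gamma\le1$, we get
\[
W\log J\lesssim|k|^{5/4}|l|^{-1/4}+|k|^{3/4}|l|^{1/4}\lesssim|j|^{2-\gamma}|k|^{\gamma/2-1/4}|l|^{\gamma/2-3/4}.
\]
By \eqref{prod} with $s=1/4$, these terms contribute at most $C(\log J)^{-1}\|v\|_{H^{\gamma/2}}\|h\|_{H^{\gamma/2}}$. Since $V\subset H^{\gamma/2}$, the lemma follows by duality.
\end{proof}

\subsection*{Leray and Galerkin solutions}

Given $\tth\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);V)$, write $\tth_0=\tth(0)$ and define the locally absolutely continuous function
\[
E(t)=\|\tth_0\|^2+\int_0^t\big(Q(\tth)-2\|\cD^{1/2}\tth\|^2\big)\,ds.
\]

\begin{lemma}\label{lem-rel}
If such a $\tth$ solves \eqref{pert}, then $\theta=\Theta_0+\tth$ is a Leray solution if and only if
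\begin{equation}\label{rel}
\|\tth(t)\|^2\le E(t)\qquad\text{for all }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{sqg} with $\Pi_n\Theta_0$ and let $n\to\infty$. By \eqref{q1},
\[
\frac{d}{dt}\langle\theta,\Theta_0\rangle=-\tfrac12Q(\theta)-\langle\cD\theta,\Theta_0\rangle+\langle f,\Theta_0\rangle.
\]
Subtracting twice the integral of this identity from \eqref{energy}, we see that \eqref{energy} is equivalent to
\[
\|\tth(t)\|^2\le\|\tth_0\|^2+\int_0^t\big(Q(\theta)+2\langle f-\cD\theta,\tth\rangle\big)\,ds.
\]
For real $h\in V$, approximation by smooth functions gives $q_{\Theta_0}(\Theta_0,h)=-\langle R^\perp\Theta_0\cdot\nabla\Theta_0,h\rangle$ and $Q(\Theta_0)=0$. By \eqref{steady}, it follows that $Q(\theta)=Q(\tth)-2\langle f-\cD\Theta_0,\tth\rangle$. Hence the integrand equals $Q(\tth)-2\|\cD^{1/2}\tth\|^2$.
\end{proof}

We call $\tth$ a \emph{perturbation of order $\infty$} if $\Theta_0+\tth$ is a Leray solution. For finite $n$, a \emph{perturbation of order $n$} is a solution of the Galerkin system
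\[
\partial_t\tth=\Pi_n\big(L\tth+N(\tth)\big),\qquad\tth=\Pi_n\tth.
\]
In the second case \eqref{rel} holds with equality, by \eqref{ReL} and $\langle N(\tth),\tth\rangle=0$.

Let $\sigma\ge0$ satisfy $\sigma>-m_\infty$. Since $-\sigma E\le-\sigma\|\tth\|^2$, Lemma \ref{lem-coer} shows that a perturbation of any order obeys
\begin{equation}\label{weighted}
\frac{d}{dt}\big(e^{-2\sigma t}E\big)+2ce^{-2\sigma t}\|\tth\|_V^2\le2ae^{-2\sigma t}\|\Pi_M\tth\|^2
\end{equation}
for almost every $t$. Taking $\sigma=1$ and using $\|\Pi_M\tth\|^2\le E$, we obtain from Gronwall's inequality that
\begin{equation}\label{gron}
E(t)+\int_0^t\|\tth\|_V^2\,ds\le Ce^{Ct}\|\tth_0\|^2,
\end{equation}
with $C$ independent of the order. In particular, Galerkin solutions are global. The next statement is essentially due to Resnick \cite{Res}; we give the proof because it is used again in Section \ref{sec-anc}.

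\begin{proposition}\label{prop-exist}
For every $\tth_0\in L^2$ there is a Leray solution with datum $\Theta_0+\tth_0$.
\end{proposition}

\begin{proof}
Let $\tth_n$ be the perturbation of order $n$ with datum $\Pi_n\tth_0$. We have
\begin{equation}\label{coef}
|\widehat{Lv}(k)|\lesssim|k|^2\|v\|,\qquad|\widehat{N(v)}(k)|\le|k|\,\|v\|^2.
\end{equation}
By \eqref{gron}, each Fourier coefficient of $\tth_n$ is therefore Lipschitz on bounded time intervals, uniformly in $n$. A subsequence converges in $H^{-1/2}$, locally uniformly in time, to some $\tth\in C_wL^2\cap L^2_{\rm loc}V$. The nonlinear term passes to the limit by \eqref{q2}, and $\int_0^tQ(\tth_n)\,ds\to\int_0^tQ(\tth)\,ds$ by \eqref{q3} and \eqref{gron}. Lower semicontinuity of the remaining terms gives \eqref{rel}, and Lemma \ref{lem-rel} applies.
\end{proof}

\section{The linearized operator and the main a priori bound}\label{sec-apriori}

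We regard $L$ as an operator in $V'$, with domain $\dom L=\{v\in V:Lv\in V'\}$. This domain contains all trigonometric polynomials and all eigenfunctions.

\begin{lemma}\label{lem-spec}
The operator $L$ is closed. For each $\sigma>-m_\infty$, its spectrum in $\iRe z\ge\sigma$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $\sigma$ is admissible and $M\ge1$ is fixed, then
\begin{equation}\label{res}
\|\Pi_M(z-L)^{-1}g\|\lesssim(1+|z|)^{-1}\|g\|_{V'}
\end{equation}
for $\iRe z=\sigma$. If $P_\sigma g=0$, then $(z-L)^{-1}g$ extends holomorphically to a neighborhood of the half-plane $\iRe z\ge\sigma$, and \eqref{res} holds throughout that half-plane.
\end{lemma}

\begin{proof}
Fix $\sigma_0\in(-m_\infty,\sigma)$, and let $M_0,a,c$ be given by Lemma \ref{lem-coer} for $\sigma_0$. For $\iRe z>\sigma_0$, put $A_z=z-L+a\Pi_{M_0}$. By \eqref{ReL},
\begin{equation}\label{coer}
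\iRe\langle A_zv,v\rangle\ge c\|v\|_V^2
\end{equation}
for trigonometric polynomials $v$. If $v\in\dom L$, then Lemma \ref{lem-comm} gives
\[
A_zS_Jv=S_JA_zv-[L,S_J]v\longrightarrow A_zv\quad\text{in }V'.
\]
Thus \eqref{coer} holds on $\dom L$. It follows that $A_z$ is injective, and, since $L$ is continuous from $L^2$ to distributions, that its range is closed.

Suppose that $h\in V$ annihilates this range. Then $\langle A_zS_J^2h,h\rangle=0$, which can be rewritten as
\[
\langle A_zS_Jh,S_Jh\rangle=\langle[L,S_J]S_Jh,h\rangle.
\]
The right-hand side tends to zero as $J\to\infty$, so $h=0$ by \eqref{coer}. Hence $A_z:\dom L\to V'$ is bijective, with $\|A_z^{-1}\|_{V'\to V}\le1/c$. In particular $L$ is closed, and $A_z^{-1}$ is holomorphic in $z$ by the resolvent identity.

Now factor $z-L=(I-B_z)A_z$, where $B_z=a\Pi_{M_0}A_z^{-1}$ takes values in a fixed finite-dimensional space. If $v=A_z^{-1}g$, then $z\Pi_{M_0}v=\Pi_{M_0}(g+Lv-av)$, so \eqref{coef} gives $\|B_z\|_{V'\to V'}\lesssim|z|^{-1}$. Consequently, for large $|z|$, the inverse $(z-L)^{-1}$ exists and is uniformly bounded from $V'$ to $V$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $(I-B_z)^{-1}$ is meromorphic in $\iRe z>\sigma_0$, and its poles are the points where $I-B_z$ has a kernel. These are the eigenvalues of $L$. The singular parts have finite rank, because $(I-B_z)^{-1}=I+B_z(I-B_z)^{-1}$. This proves the assertion about the spectrum.

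The holomorphic extension on the kernel of $P_\sigma$ is a standard property of Riesz projections \cite[Section III.6]{Ka}. For large $|z|$, the bound \eqref{res} follows from $z\Pi_Mv=\Pi_M(g+Lv)$ with $v=(z-L)^{-1}g$. For bounded $z$ it follows by continuity.
\end{proof}

For admissible $\sigma$, the projection $P=P_\sigma$ has finite rank, maps $V'$ boundedly into $\dom L$, commutes with $L$, and preserves real functions. We write $\|P\|$ for its norm on $L^2$. Because the rank is finite, $P(I-S_J)$ and $P(I-\Pi_J)$ tend to zero in operator norm on $L^2$. Hence
\[
\omega_J:=(\log J)^{-1/2}+\|P(I-S_J)\|_{L^2\to L^2}\longrightarrow0\qquad\text{as }J\to\infty.
\]

Let $\tth$ be a perturbation of order $n\ge J^2$, where $n=\infty$ is allowed. Then $v=S_J\tth$ is a locally Lipschitz curve in a finite-dimensional space of trigonometric polynomials, and it solves
\begin{equation}\label{low}
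\partial_tv=Lv+F,\qquad F=-[L,S_J]\tth+S_JN(\tth).
\end{equation}
By Lemma \ref{lem-comm} and \eqref{coef},
\begin{equation}\label{F}
\|F\|_{V'}\lesssim\big(\omega_J+J^4\|\tth\|\big)\|\tth\|_V.
\end{equation}

We can now prove the main a priori bound. It controls a small solution by its initial value and by the unstable component of its final value. Define
\[
Y_\sigma(T)^2=\sup_{0\le t\le T}e^{-2\sigma t}E(t)+\int_0^Te^{-2\sigma t}\|\tth(t)\|_V^2\,dt.
\]

\begin{proposition}\label{prop-key}
Let $\sigma$ be admissible and $P=P_\sigma$. There exist $C_*=C_*(\sigma)\ge1$, $\rho=\rho(\sigma)>0$, and $n_0$ such that the following holds. If $\tth$ is a perturbation of order $n\ge n_0$ and $E\le\rho^2$ on $[0,T]$, then
\begin{equation}\label{key}
Y_\sigma(T)\le C_*\big(\|\tth_0\|+e^{-\sigma T}\|P\tth(T)\|\big).
\end{equation}
\end{proposition}

\begin{proof}
The implicit constants in this proof do not depend on $T$, $J$, $\rho$, or $n$. Let $M$ be as in \eqref{weighted}, and take $J\ge M$ and $n\ge J^2$. With $v=S_J\tth$ we have $\Pi_Mv=\Pi_M\tth$, so integration of \eqref{weighted} gives
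\begin{equation}\label{step1}
Y_\sigma(T)\lesssim\|\tth_0\|+\|e^{-\sigma t}\Pi_Mv\|_{L^2(0,T;L^2)}.
\end{equation}

Write $v^\flat(z)=\int_0^Te^{-zt}v(t)\,dt$, and define $F^\flat$ in the same way. By \eqref{low},
\[
(z-L)v^\flat=v(0)-e^{-zT}v(T)+F^\flat.
\]
Setting $G(z)=\Pi_M(z-L)^{-1}$, we obtain, for $\iRe z=\sigma$,
\begin{equation}\label{laplace}
\Pi_Mv^\flat+e^{-zT}G(z)(I-P)v(T)=G(z)\big(v(0)-e^{-zT}Pv(T)+F^\flat\big).
\end{equation}
By Lemma \ref{lem-spec}, $G(z)(I-P)v(T)$ belongs to the Hardy space of the half-plane $\iRe z>\sigma$. By the Paley--Wiener theorem, it is the Laplace transform of a function $h$ supported in $[0,\infty)$ with $e^{-\sigma t}h\in L^2$. The left-hand side of \eqref{laplace} is thus the transform of $\mathbf 1_{[0,T]}\Pi_Mv+h(\cdot-T)$, and these two terms are supported on $[0,T]$ and $[T,\infty)$ respectively. Plancherel's theorem on the line $\iRe z=\sigma$, together with \eqref{res}, now yields
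\[
\|e^{-\sigma t}\Pi_Mv\|_{L^2(0,T;L^2)}\lesssim\|v(0)\|+e^{-\sigma T}\|Pv(T)\|+\|e^{-\sigma t}F\|_{L^2(0,T;V')}.
\]

We have $\|v(0)\|\le\|\tth_0\|$ and $\|Pv(T)\|\le\|P\tth(T)\|+\omega_J\|\tth(T)\|$. Combining these bounds with \eqref{rel}, \eqref{F}, and \eqref{step1}, we arrive at
\[
Y_\sigma(T)\lesssim\|\tth_0\|+e^{-\sigma T}\|P\tth(T)\|+(\omega_J+J^4\rho)Y_\sigma(T).
\]
Choose first $J$ large and then $\rho$ small, so that the last term can be absorbed, and let $n_0=J^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
Take $C=C_*$ and $\rho$ from Proposition \ref{prop-key}, and suppose that $C_*e^{\sigma t}\|\tth_0\|<\rho$. Then $E(0)<\rho^2$. If the continuous function $E$ first reached $\rho^2$ at a time $T\le t$, then \eqref{key} with $P=0$ would give $\rho\le C_*e^{\sigma T}\|\tth_0\|<\rho$. Hence $E<\rho^2$ on $[0,t]$, and the claim follows from \eqref{key} and \eqref{rel}.
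\end{proof}

\section{Proof of Theorem \ref{thm-main}: nonlinear instability for Leray solutions}\label{sec-main}

We first show that, when the datum has a definite unstable component, the final term in \eqref{key} is the dominant one.

\begin{proposition}\label{prop-cone}
Let $\sigma>0$ be admissible with $P=P_\sigma\ne0$, and let $C_*$ and $\rho$ be as in Proposition \ref{prop-key}. For each $\kappa>0$ there exist $T_1,\delta,n_1>0$ with the following property. Let $\tth$ be a perturbation of order $n\ge n_1$ with
\[
\|\tth_0\|\le\delta,\qquad\|P\tth_0\|\ge\kappa\|\tth_0\|.
\]
If $T\ge T_1$ and $E\le\rho^2$ on $[0,T]$, then
\begin{align}
\|\tth_0\|&\le e^{-\sigma T}\|P\tth(T)\|,\label{cone1}\\
Y_\sigma(T)&\le2C_*e^{-\sigma T}\|P\tth(T)\|.\label{cone2}
\end{align}
\end{proposition}

\begin{proof}
On the finite-dimensional range of $P$, the spectrum of $L$ lies in $\iRe z>\sigma$. We can therefore fix $T_1$ such that, for all $y$ in this range,
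\[
\|e^{T_1L}y\|\ge3C_*\|P\|\kappa^{-1}e^{\sigma T_1}\|y\|.
\]
Applying $P$ to \eqref{low} gives the ordinary differential equation $\partial_tPv=LPv+PF$. By the Duhamel formula, \eqref{F}, \eqref{gron}, and the bound $\|Pv-P\tth\|\le\omega_J\|\tth\|$, we obtain
\[
\|P\tth(T_1)-e^{T_1L}P\tth_0\|\le C(T_1)(\omega_J+J^4\delta)\|\tth_0\|
\]
whenever $n\ge J^2$. Choose $J$ and then $\delta$ so that the right-hand side is at most $\|\tth_0\|$, and put $n_1=\max(n_0,J^2)$. Since $C_*\|P\|\ge1$, it follows that
\[
\|P\|\,\|\tth(T_1)\|\ge\|P\tth(T_1)\|\ge2C_*\|P\|e^{\sigma T_1}\|\tth_0\|.
\]
Using \eqref{rel} and Proposition \ref{prop-key}, we conclude that
\[
2C_*\|\tth_0\|\le e^{-\sigma T_1}\|\tth(T_1)\|\le Y_\sigma(T)\le C_*\big(\|\tth_0\|+e^{-\sigma T}\|P\tth(T)\|\big).
\]
This proves \eqref{cone1}, and substituting \eqref{cone1} into \eqref{key} proves \eqref{cone2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
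By Lemma \ref{lem-spec}, there is $\lambda'\in(0,\lambda)$ such that every $\sigma\in(\lambda',\lambda)$ is admissible with $P_\sigma=P$. Fix one such value $\sigma_1$, set $C_1=C_*(\sigma_1)$, and fix any $\rho_1\in(0,\rho(\sigma_1)]$. Choose $K$ so that $\|P(I-\Pi_K)\|_{L^2\to L^2}\le1/(4C_1)$, and set
\[
c_0=\frac{\rho_1}{4C_1\|P\|}.
\]
These constants do not depend on $\phi$.

Let $\tth=\theta^\eps-\Theta_0$. For $\rho'>0$, define the exit time
\[
\tau_\eps(\rho')=\inf\{t\ge0:E(t)\ge\rho'^2\}.
\]
By \eqref{gron}, $\tau_\eps(\rho')\to\infty$ as $\eps\to0$. Let $\sigma\in(\lambda',\lambda)$ and $\rho'\le\rho(\sigma)$. For small $\eps$, Proposition \ref{prop-cone} applies with $\kappa=\|P\phi\|/\|\phi\|$, and \eqref{cone1} gives $\eps\|\phi\|\le e^{-\sigma T}\|P\|\rho'$ for every finite $T\in[T_1,\tau_\eps(\rho')]$. Hence
\begin{equation}\label{exit}
\tau_\eps(\rho')\le\frac1\sigma\log\frac{\|P\|\rho'}{\eps\|\phi\|}.
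\end{equation}
In particular, $T_\eps:=\tau_\eps(\rho_1)$ is finite, and $E(T_\eps)=\rho_1^2$.

By \eqref{cone2}, $\|P\tth(T_\eps)\|\ge\rho_1/(2C_1)$, while $\|\tth(T_\eps)\|\le\rho_1$ by \eqref{rel}. Therefore
\[
\|P\|\,\|\Pi_K\tth(T_\eps)\|\ge\|P\tth(T_\eps)\|-\|P(I-\Pi_K)\tth(T_\eps)\|\ge\frac{\rho_1}{4C_1},
\]
which is the first assertion of the theorem.

It remains to find the asymptotics of $T_\eps$. Let $\sigma\in(\lambda',\lambda)$, and put $\rho'=\min(\rho(\sigma),\rho_1)$. Applying \eqref{cone2} with $\sigma_1$ on $[0,T_\eps]$, and evaluating the supremum at $t=\tau_\eps(\rho')$, we find
\[
\rho'\le2C_1\|P\|\rho_1e^{-\sigma_1(T_\eps-\tau_\eps(\rho'))}.
\]
Thus $T_\eps-\tau_\eps(\rho')$ stays bounded as $\eps\to0$, and \eqref{exit} gives $\limsup T_\eps/\log(1/\eps)\le1/\sigma$.

Now let $\sigma>\lambda$, so that $P_\sigma=0$, and again put $\rho'=\min(\rho(\sigma),\rho_1)$. Proposition \ref{prop-key} on $[0,\tau_\eps(\rho')]$ gives
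\[
\rho'\le C_*(\sigma)e^{\sigma\tau_\eps(\rho')}\eps\|\phi\|\le C_*(\sigma)e^{\sigma T_\eps}\eps\|\phi\|.
\]
Hence $\liminf T_\eps/\log(1/\eps)\ge1/\sigma$. Letting $\sigma\to\lambda$ in both bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a trigonometric polynomial $\phi$ with $P\phi\neq0$. Suppose that $\tth\in C([0,\infty);H^s)$ solves \eqref{pert} with datum $\eps\phi$. Then $\theta=\Theta_0+\tth$ is continuous in $H^1$, and $\partial_t\theta$ is continuous in $H^{-1}$. We may thus test \eqref{sqg} with $\theta$, which shows that $\theta$ is a Leray solution. For small $\eps$, Theorem \ref{thm-main} gives
\[
\|\tth(T_\eps)\|_{H^r}\ge\min(1,K^r)\,c_0,
\]
whereas $\|\eps\phi\|_{H^r}\to0$. So the condition in Definition \ref{def-stab} fails.
\end{proof}

\section{Proof of Theorem \ref{thm-smooth}: regularity up to the escape time}\label{sec-smooth}

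Since $s>2$, the Kato--Ponce commutator estimate \cite{KP} and the algebra property of $H^s$ give the a priori inequality
\begin{equation}\label{Hs}
\frac d{dt}\|w\|_{H^s}^2+2\|\cD^{1/2}w\|_{H^s}^2\le C_s\big(\|\Theta_0\|_{H^{s+1}}+\|w\|_{H^s}\big)\|w\|_{H^s}^2
\end{equation}
for solutions $w$ of \eqref{pert}. The usual energy method then provides a solution $w\in C([0,T^*);H^s)$ with $w(0)=\eps\phi$, which satisfies \eqref{Hs} and whose $H^s$ norm is unbounded if $T^*<\infty$.

We first check that $\theta^*=\Theta_0+w$ agrees with $\theta^\eps$ on $[0,T^*)$. As $\theta^*\in C_tH^s\cap C^1_tL^2$, it may be used as a test function in \eqref{sqg}. The computation in Lemma \ref{lem-rel}, with $\theta^*(t)$ in place of $\Theta_0$ and $f-\partial_t\theta^*$ in place of $f$, gives
\[
\|(\theta^\eps-\theta^*)(t)\|^2\le\int_0^tq_{\theta^*}(\theta^\eps-\theta^*,\theta^\eps-\theta^*)\,dt'.
\]
By \eqref{q1} with $\gamma=0$ and Gronwall's inequality, $\theta^\eps=\theta^*$ on $[0,T^*)$.

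Put $B=C_s(\|\Theta_0\|_{H^{s+1}}+1)$. Since $m_\infty=\infty$, there is $k_0$ such that $2m(k)\ge B+1$ for $|k|>k_0$. As long as $\|w\|_{H^s}\le1$, inequality \eqref{Hs} therefore implies
\begin{equation}\label{Hs2}
\frac d{dt}\|w\|_{H^s}^2+\|w\|_{H^s}^2\le B'\|w\|^2,\qquad B'=(B+1)k_0^{2s}.
\end{equation}
In the proof of Theorem \ref{thm-main} we are free to choose $\rho_1$ so small that $B'\rho_1^2\le1/4$. Assume also that $\eps\|\phi\|_{H^s}\le1/2$. On $[0,T_\eps]\cap[0,T^*)$ we have $\|w\|^2\le E\le\rho_1^2$, so \eqref{Hs2} and a continuity argument give $\|w\|_{H^s}\le1/2$ there. Hence $T^*>T_\eps$, as required. \qed

\section{Proof of Theorem \ref{thm-anc}: ancient solutions}\label{sec-anc}

Write $P=P_\sigma$, and let $\mathcal E$ be the finite-dimensional space of real functions in its range. Take $T_1,\delta,n_1$ from Proposition \ref{prop-cone} with $\kappa=1/2$, and set
\[
\rho'=\min(\rho,\delta),\qquad r_0=\frac{\rho'}{2C_*}.
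\]
Let $n\ge\max(n_1,T_1)$ be so large that $\|P\Pi_n\xi\|\ge\frac12\|\xi\|$ for all $\xi\in\mathcal E$. Denote by $w_n(t;\xi)$ the perturbation of order $n$ with datum $\Pi_n\xi$, and define
\[
\Omega=\Big\{\xi\in\mathcal E:\max_{0\le t\le n}\|w_n(t;\xi)\|<\rho'\Big\},\qquad\Phi(\xi)=Pw_n(n;\xi).
\]
Then $\Omega$ is a bounded open neighborhood of $0$, and $\Phi:\mathcal E\to\mathcal E$ is smooth with $\Phi(0)=0$.

For Galerkin solutions $E=\|w_n\|^2$, so Proposition \ref{prop-cone} applies with $T=n$ to every $\xi\in\overline\Omega$. It gives
\[
\frac{\|\xi\|}{2\|P\|}\le\|\Pi_n\xi\|\le\|\Phi(\xi)\|,\qquad\max_{0\le t\le n}\|w_n(t;\xi)\|\le2C_*\|\Phi(\xi)\|.
\]
The first bound shows that $0$ is the only zero of $\Phi$ in $\overline\Omega$, and that $\Phi'(0)$ is invertible. Hence the Brouwer degree $\deg(\Phi,\Omega,0)$ equals $\pm1$. The second bound shows that $\|\Phi\|\ge r_0$ on $\partial\Omega$. The degree is therefore $\pm1$ at every $y\in\mathcal E$ with $\|y\|<r_0$, and for each such $y$ there is $\xi_n\in\Omega$ with $\Phi(\xi_n)=y$.

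Set $\tth_n(t)=w_n(t+n;\xi_n)$ for $-n\le t\le0$. Then $P\tth_n(0)=y$, and \eqref{cone2} reads
\begin{equation}\label{anc}
\sup_{-n\le t\le0}e^{-2\sigma t}\|\tth_n(t)\|^2+\int_{-n}^0e^{-2\sigma t}\|\tth_n(t)\|_V^2\,dt\le4C_*^2\|y\|^2.
\end{equation}
As in the proof of Proposition \ref{prop-exist}, a subsequence converges, weakly in $L^2$ at each time, to a solution $\tth\in C_w((-\infty,0];L^2)$ of \eqref{pert}. The limit satisfies \eqref{anc} on $(-\infty,0]$, and $P\tth(0)=y$ because $P$ has finite rank.

Finally, \eqref{anc} and \eqref{q1} show that $\|\tth_n(-n)\|\to0$, and that $\int_{-n}^{-T}|Q(\tth_n)|\,dt\lesssim e^{-2\sigma T}\|y\|^2$ for all $n\geq T$. Passing to the limit in the energy identity for $\tth_n$, we obtain
\[
\|\tth(t)\|^2+2\int_{-\infty}^t\|\cD^{1/2}\tth\|^2\,ds\le\int_{-\infty}^tQ(\tth)\,ds\qquad(t\le0).
\]
This is the asserted energy inequality. \qed

\end{document}
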